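\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eU}{e_{\rm UEG}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\tilde}{\widetilde}

\title[A short proof of the Local Density Approximation]{A short proof of the Local Density Approximation in Density Functional Theory}
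\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin, Lieb and Seiringer have bounded the difference between the grand-canonical Levy-Lieb energy of a density and its Local Density Approximation by gradient terms. We give a short and self-contained proof of their theorem, with a smaller error. It rests on an inequality for gluing fermionic states whose supports overlap. The thermodynamic limit of the Uniform Electron Gas follows from the same estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Density Functional Theory~\cite{HK,KS} describes a system of electrons through its one-particle density $\rho$. Its central object is the \emph{Levy-Lieb functional} $F_{\rm LL}(\rho)$, the least kinetic plus Coulomb energy compatible with $\rho$~\cite{Levy,Lieb83}. This functional cannot be computed in practice, and the basic substitute for it is the \emph{Local Density Approximation} (LDA),
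\[
F_{\rm LL}(\rho)\approx\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy+\int \eU\big(\rho(x)\big)\,dx .
\]
The double integral is the Hartree term, and $\eU(\rho_0)$ is the energy per unit volume of the \emph{Uniform Electron Gas} (UEG) of density $\rho_0$. Write $E(\rho)$ for the grand-canonical $F_{\rm LL}(\rho)$ minus the Hartree term. Lewin, Lieb and Seiringer proved in~\cite[Thm.~2]{LLS} that
\begin{multline}\label{eq:LLS}
\left|E(\rho)-\int \eU(\rho)\right|\leq \eps\int(\rho+\rho^2)\\
+\frac{C(1+\eps)}{\eps}\int|\nabla\sqrt\rho|^2+\frac{C}{\eps^{4p-1}}\int|\nabla\rho^\theta|^p
\end{multline}
for all $\eps>0$, provided that $p>3$, $0<\theta<1$ and $2\leq p\theta\leq1+p/2$. The purpose of this paper is to give a simpler proof of~\eqref{eq:LLS}. The proof also allows us to replace $\rho^2$ by $\rho^{5/3}$, and $4p-1$ by $\max\{2p-1,(1+3\theta)p-4\}$.

The main obstacle in~\cite{LLS} is the Pauli principle: the antisymmetrized product of two states with overlapping supports does not have the sum of their densities as its density. Local trial states are therefore separated there by empty corridors. The corridors are filled by averaging over translations, rotations and dilations, and the resulting Hartree error is estimated in Fourier space. A second Hartree error appears when the density in a cell is replaced by a constant, through a convex combination of states. The method of~\cite{LLS} has been adapted to short range interactions by Mietzsch~\cite{Mietzsch}, and to periodic densities by Csirik and Laestadius~\cite{CL}, who also improved its decoupling estimate. Building on it, Csirik~\cite{Csirik-spin} treated noncollinear spin densities and lowered the exponent $4p-1$ to $\max\{2p,(1+3\theta)p\}-1$.

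We let the states overlap. Given a partition of unity $\sum_j\xi_j=1$ and arbitrary states of densities $\rho_j$, a partial trace in Fock space produces a fermionic state of density exactly $\sum_j\xi_j\rho_j$. The only Coulomb terms which couple different pieces, once the Hartree term is subtracted, are exchange terms, and \emph{they lower the energy}. This is Lemma~\ref{lem:glue}. Applied to a tiling, it gives the upper bound without corridors. Applied to two constant functions $\xi_j$, it changes the density in a cell with no Hartree error. The local energy which appears is the one which the Graf-Schenker inequality~\cite{GS} produces in the lower bound, so a single local estimate serves for both bounds. No separate study of the thermodynamic limit in tetrahedra, or of the regularity of $\eU$, is needed.

The gluing construction is the geometric localization of~\cite{DG,HLS,Lewin11} used in the reverse direction. For constant $\xi_j$ it is the fermionic beam splitter, known from quantum central limit theorems~\cite{Hudson}. To our knowledge its use for the Levy-Lieb functional is new. From~\cite{LLS} we keep the general plan of comparing with constant densities on smeared tetrahedra, the trial state of Lemma~\ref{lem:trial}, the idea of correcting a density by admixing a small fraction of a quasi-free state, and the use of Morrey's inequality. All that we need from~\cite{LLS} and~\cite{GS} is proved below. We take for granted only standard facts on Sobolev spaces and on Fock space, including the existence of quasi-free states.

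\medskip

Section~\ref{sec:main} contains the definitions and the statements. In Section~\ref{sec:apriori} we introduce local energies and bound them from both sides. The theorems are proved in Section~\ref{sec:proof}.

\section{Main result}\label{sec:main}

\subsection{The grand-canonical Levy-Lieb functional}

Let $\gh=L^2(\R^3,\C^q)$, where $q$ is the number of spin states. On the fermionic Fock space $\cF(\gh)=\bigoplus_{n\geq0}\bigwedge^n\gh$ we consider the Hamiltonian
\[
\mathbb H=\bigoplus_{n\geq0}\bigg(-\sum_{i=1}^n\Delta_{x_i}+\sum_{1\leq i<j\leq n}\frac1{|x_i-x_j|}\bigg).
\]
By a \emph{state} we mean an operator $\Gamma\geq0$ of trace one on $\cF(\gh)$ which commutes with the particle number, and whose average particle number and energy are finite. Its one-particle density is denoted by $\rho_\Gamma$. For $\rho\geq0$ with $\sqrt\rho\in H^1(\R^3)$ we set $F_{\rm LL}(\rho):=\inf_{\rho_\Gamma=\rho}\tr(\mathbb H\Gamma)$ and
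\[
\boxed{E(\rho):=F_{\rm LL}(\rho)-\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy.}
\]
Such a $\rho$ belongs to $L^1\cap L^3$ by the Sobolev inequality, so the Hartree term is finite.

\subsection{The Uniform Electron Gas}

The quantum UEG was constructed in~\cite{LLS18}, and its energy has recently been identified with that of Jellium~\cite{Csirik-jellium}. We define $\eU$ by the following limit, which is~\cite[Thm.~1]{LLS}. Its existence is not assumed here. It will be a consequence of our estimates.

\begin{theorem}[Uniform Electron Gas]\label{thm:UEG}
Consider bounded open sets $\Omega_N\subset\R^3$ with $|\Omega_N|\to\infty$ such that, for some $c>0$,
\[
|\partial\Omega_N+B_r|\leq c\,r|\Omega_N|^{2/3}\qquad\text{whenever }0<r\leq|\Omega_N|^{1/3}/c.
\]
Take $\chi\geq0$ of compact support with $\int\chi=1$ and $\sqrt\chi\in H^1(\R^3)$, and put $\chi_\delta=\delta^{-3}\chi(\cdot/\delta)$. If $|\Omega_N|^{-1/3}\ll\delta_N\ll|\Omega_N|^{1/3}$, then for every $\rho_0\geq0$ the limit
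\[
\boxed{\eU(\rho_0):=\lim_{N\to\infty}\frac{E(\rho_0\1_{\Omega_N}\ast\chi_{\delta_N})}{|\Omega_N|}}
\]
exists and depends only on $\rho_0$ and $q$.
\end{theorem}

\subsection{The Local Density Approximation}

\begin{theorem}[Local Density Approximation]\label{thm:LDA}
Assume that $p>3$, $0<\theta<1$, $p\theta\geq5/3$ and
\[
b\geq\max\big\{2p-1,\,(1+3\theta)p-4\big\}.
\]
Then there is $C=C(p,\theta,b,q)$ such that
\begin{multline}\label{eq:LDA}
\left|E(\rho)-\int \eU(\rho)\right|\leq \eps\int\big(\rho+\rho^{5/3}\big)\\
+\frac{C(1+\eps)}{\eps}\int|\nabla\sqrt\rho|^2+\frac{C}{\eps^{b}}\int|\nabla\rho^\theta|^p
\end{multline}
for all $\eps>0$ and all $\rho\geq0$ with $\sqrt\rho\in H^1(\R^3)$ and $\nabla\rho^\theta\in L^p(\R^3)$.
\end{theorem}

The choice $b=4p-1$ is always allowed, and $\rho+\rho^{5/3}\leq2(\rho+\rho^2)$. Hence~\eqref{eq:LDA}, with $\eps/2$ in place of $\eps$, gives~\eqref{eq:LLS} for all $\eps>0$ and in the whole range of $p$ and $\theta$.

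The smallest allowed $b$ is the exponent found in~\cite[Thm.~4]{LLS} for the classical problem. It equals $2p-1$ when $p\theta\leq1+p/3$, for example for $p=4$ and $\theta=1/2$. In this case, for $\rho_N(x)=\rho(N^{-1/3}x)$, the choice $\eps=N^{-1/6}$ yields
\[
E(\rho_N)=N\int\eU(\rho)+O(N^{5/6}).
\]
The error in~\cite{LLS} is $O(N^{11/12})$. The rate $N^{5/6}$ was obtained in~\cite{Csirik-spin} for $\theta\leq1/3$.

\begin{remark}[Canonical case]
Our trial states have a fluctuating particle number. As in~\cite{LLS}, the proof does not cover the canonical functionals.
\end{remark}

\section{A priori estimates on local energies}\label{sec:apriori}

Until Section~\ref{sec:conclusion}, the letter $C$ stands for constants which depend only on $q$.

\subsection{Local energies}

Let $\Gamma$ be a state, with one-particle density matrix $\gamma_\Gamma=\sum_m|u_m\rangle\langle u_m|$. Its density and its kinetic energy density are
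\[
\rho_\Gamma=\sum_m|u_m|^2,\qquad\tau_\Gamma=\sum_m|\nabla u_m|^2 .
\]
We have $|\nabla\sqrt{\rho_\Gamma}|^2\leq\tau_\Gamma$ by the Cauchy-Schwarz inequality, so $\sqrt{\rho_\Gamma}\in H^1$. The pair density $\rho^{(2)}_\Gamma\geq0$ is normalized so that $\iint K\rho_\Gamma^{(2)}$ is the expectation of $\sum_{i\neq j}K(x_i,x_j)$. For a bounded function $G(x,y)$ we define the absolutely convergent integral
\[
W_\Gamma[G]:=\frac12\iint\frac{G(x,y)}{|x-y|}\Big(\rho^{(2)}_\Gamma(x,y)-\rho_\Gamma(x)\rho_\Gamma(y)\Big)dx\,dy.
\]
A \emph{weight} is a continuous function $\xi:\R^3\to[0,1]$. The local energies associated with $\xi$ are
\[
\boxed{\cE_\xi(\Gamma):=\int\xi\,\tau_\Gamma+W_\Gamma[\xi\otimes\xi],\qquad
E_\xi(\rho):=\inf_{\rho_\Gamma=\rho\text{ on }\{\xi>0\}}\cE_\xi(\Gamma).}
\]
For $\xi\equiv1$ we recover $E_1=E$. We call $\rho\geq0$ \emph{admissible} for $\xi$ if $\sqrt\rho$ agrees on $\{\xi>0\}$ with a function in $H^1(\R^3)$. When $\xi$ has compact support it suffices that $\sqrt\rho\in H^1_{\rm loc}$. In particular, constants are then admissible.

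\subsection{Lower bound}

A real, symmetric, bounded and continuous kernel $K(x,y)$ is \emph{of positive type} if $\iint K\,d\nu\,d\nu\geq0$ for every finite signed measure $\nu$. Sums and products of such kernels are of positive type. We identify a function $w(x)$ with the kernel $w(x-y)$.

Let $K$ be of positive type, with $|x-y|K(x,y)$ bounded, and let $A\subset\R^3$ be measurable. Choosing $\nu=\1_A(\sum_i\delta_{x_i}-\rho_\Gamma)$ and taking the expectation in $\Gamma$, we find Onsager's inequality~\cite{Onsager}
\begin{equation}\label{eq:Onsager}
\iint_{A\times A}K\big(\rho^{(2)}_\Gamma-\rho_\Gamma\otimes\rho_\Gamma\big)\geq-\int_AK(x,x)\rho_\Gamma(x)\,dx.
\end{equation}
From it we deduce a weighted form of the Lieb-Oxford inequality~\cite{Lieb79,LO}. The decomposition of the potential into length scales is in the spirit of~\cite{LSY}.

\begin{lemma}[Weighted Lieb-Oxford inequality]\label{lem:LO}
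Let $\xi$ be a weight and let $G$ be of positive type, with $0\leq G\leq\xi\otimes\xi$ pointwise. Then every state satisfies
\[
W_\Gamma[G]\geq-C\int\xi\,\rho_\Gamma^{4/3}.
\]
\end{lemma}

\begin{proof}
For $m>0$ the kernel $K_m=G(x,y)e^{-m|x-y|}$ is non-negative and of positive type, and $\int_0^\infty K_m\,dm=G/|x-y|$. Put
\[
f=\xi\rho_\Gamma,\qquad A=\{f>m^3\},\qquad F=f\min(f,m^3).
\]
On $A\times A$ we use~\eqref{eq:Onsager} and $K_m(x,x)\rho_\Gamma(x)\leq f(x)=m^{-3}F(x)$. Outside of $A\times A$ we drop $\rho^{(2)}_\Gamma$ and use $f(x)f(y)\leq F(x)+F(y)$. Since $\int e^{-m|x|}dx=8\pi m^{-3}$, this gives
\[
\iint K_m\big(\rho^{(2)}_\Gamma-\rho_\Gamma\otimes\rho_\Gamma\big)\geq-\frac{1+16\pi}{m^3}\int f\min(f,m^3).
\]
It remains to integrate over $m$, using $\int_0^\infty m^{-3}\min(f,m^3)\,dm=\frac32f^{1/3}$ and $\xi^{4/3}\leq\xi$.
\end{proof}

\subsection{Upper bound}

The following trial state is that of~\cite[Thm.~3]{LLS}. We need a pointwise bound on its kinetic energy density, but no sharp constant.

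\begin{lemma}[Quasi-free trial state]\label{lem:trial}
If $\sqrt\rho\in H^1(\R^3)$, there is a state $\Gamma$ with
\[
\rho_\Gamma=\rho,\qquad\tau_\Gamma\leq C\big(\rho^{5/3}+|\nabla\sqrt\rho|^2\big),\qquad\rho_\Gamma^{(2)}\leq\rho\otimes\rho.
\]
\end{lemma}

\begin{proof}
Let $P_t=\1(-\Delta\leq(6\pi^2t/q)^{2/3})$ be the Fermi sea of density $t$. For a real $f\in H^1$ we have $|\nabla(fe^{ik\cdot x})|^2=|\nabla f|^2+|k|^2f^2$. Hence $fP_tf$ has density $tf^2$ and kinetic energy density $t|\nabla f|^2+c_qt^{5/3}f^2$, with a constant $c_q$. Fix a real $\eta\in C_c^\infty(1,2)$ with $\int\eta^2=1$. Let $f_t=\eta(t/\rho)$, with $f_t=0$ where $\rho=0$, and
\[
\gamma=\int_0^\infty f_tP_tf_t\,\frac{dt}t .
\]
Then $0\leq\gamma\leq\int\eta(s)^2\,ds/s\leq1$. The density of $\gamma$ is $\int_0^\infty f_t^2\,dt=\rho$, and its kinetic energy density is
\[
\int_0^\infty\!\big(|\nabla f_t|^2+c_qt^{2/3}f_t^2\big)dt
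=4|\nabla\sqrt\rho|^2\!\int s^2\eta'(s)^2ds+c_q\rho^{5/3}\!\int s^{2/3}\eta(s)^2ds.
\]
Every trace-class operator $0\leq\gamma\leq1$ is the one-particle density matrix of a quasi-free state commuting with the particle number~\cite{BLS}. By Wick's rule, the pair density of this state is $\rho(x)\rho(y)-\tr_{\C^q}|\gamma(x,y)|^2$.
\end{proof}

Together, the two lemmas show that for every weight $\xi$ and every admissible $\rho$,
\begin{equation}\label{eq:apriori}
-C\int\xi\,\rho^{4/3}\leq E_\xi(\rho)\leq C\int\xi\big(\rho^{5/3}+|\nabla\sqrt\rho|^2\big).
\end{equation}

\section{Proof of Theorems~\ref{thm:UEG} and~\ref{thm:LDA}}\label{sec:proof}

In Sections~\ref{sec:upper} and~\ref{sec:lower} we compare $E(\rho)$, from above and from below, with the local energies of tetrahedra of size $1/\eps$. In Section~\ref{sec:constant} we replace $\rho$ by a constant in each of them. This gives an LDA with an auxiliary function $e_\eps$ in place of $\eU$, from which both theorems follow.

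\subsection{Upper bound in terms of local energies}\label{sec:upper}

The next lemma is the main tool of the paper.

\begin{lemma}[Gluing of overlapping states]\label{lem:glue}
Let $\xi_1,\dots,\xi_M$ be weights such that $\sum_j\xi_j=1$ and the functions $\phi_j=\sqrt{\xi_j}$ are Lipschitz. Given any states $\Gamma_1,\dots,\Gamma_M$, there is a state $\Gamma$ with
\begin{equation}\label{eq:glue1}
\rho_\Gamma=\sum_j\xi_j\rho_{\Gamma_j},\qquad
\tau_\Gamma=\sum_j\Big(\xi_j\tau_{\Gamma_j}+\tfrac12\nabla\xi_j\cdot\nabla\rho_{\Gamma_j}+|\nabla\phi_j|^2\rho_{\Gamma_j}\Big)
\end{equation}
and such that, for every weight $\xi$,
\begin{equation}\label{eq:glue2}
\boxed{W_\Gamma[\xi\otimes\xi]\leq\sum_jW_{\Gamma_j}\big[(\xi\xi_j)\otimes(\xi\xi_j)\big].}
\end{equation}
\end{lemma}

\begin{proof}
The map $Vu=(\phi_1u,\dots,\phi_Mu)$ is an isometry from $\gh$ into $\gh^{\oplus M}$. The Fock space over a direct sum is the tensor product of the Fock spaces over the summands, hence
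\[
\cF(\gh)^{\otimes M}\simeq\cF(\gh^{\oplus M})\simeq\cF(V\gh)\otimes\cF\big((V\gh)^\perp\big).
\]
We take $\Gamma_1\otimes\cdots\otimes\Gamma_M$ on the left, trace out the last factor on the right, and identify $V\gh$ with $\gh$. The result is an operator $\Gamma\geq0$ of trace one on $\cF(\gh)$, which commutes with the particle number. Expectations in $\Gamma$ are computed in the product state, after the substitution
\[
a(u)\ \longmapsto\ a(Vu)=\sum_ja_j(\phi_ju),
\]
where $a_j$ is the annihilation operator of the $j$th copy of $\gh$.

Each $\Gamma_j$ commutes with the particle number. A monomial therefore has zero expectation unless it contains, for each $j$, as many $a_j^*$ as $a_j$. For quadratic monomials this gives
\[
\gamma_\Gamma=\sum_j\tilde\gamma_j,\qquad\tilde\gamma_j:=\phi_j\gamma_{\Gamma_j}\phi_j,
\]
which implies~\eqref{eq:glue1}. For quartic monomials it gives
\begin{multline*}
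\big\langle a^*(u)a^*(v)a(v)a(u)\big\rangle_\Gamma=\sum_j\big\langle a^*(\phi_ju)a^*(\phi_jv)a(\phi_jv)a(\phi_ju)\big\rangle_{\Gamma_j}\\
+\sum_{j\neq k}\Big(\langle u,\tilde\gamma_ju\rangle\langle v,\tilde\gamma_kv\rangle-\langle u,\tilde\gamma_jv\rangle\langle v,\tilde\gamma_ku\rangle\Big).
\end{multline*}
We sum over $u$ and $v$ in orthonormal bases of $L^2(A,\C^q)$ and $L^2(B,\C^q)$, for bounded sets $A$ and $B$. The left side becomes $\iint_{A\times B}\rho^{(2)}_\Gamma$. Since $A$ and $B$ are arbitrary, we obtain
\begin{equation}\label{eq:pair}
\rho^{(2)}_\Gamma-\rho_\Gamma\otimes\rho_\Gamma=\sum_j(\xi_j\otimes\xi_j)\big(\rho^{(2)}_{\Gamma_j}-\rho_{\Gamma_j}\otimes\rho_{\Gamma_j}\big)-\sum_{j\neq k}X_{jk},
\end{equation}
with $X_{jk}(x,y)=\tr_{\C^q}\big(\tilde\gamma_j(x,y)\tilde\gamma_k(y,x)\big)$. Write $\tilde\gamma_j=\sum_m|u_m\rangle\langle u_m|$ and $\tilde\gamma_k=\sum_n|v_n\rangle\langle v_n|$. Then
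\[
X_{jk}(x,y)=\sum_{m,n}w_{mn}(x)\overline{w_{mn}(y)},\qquad w_{mn}(x)=\langle v_n(x),u_m(x)\rangle_{\C^q},
\]
and the series is dominated by $\rho_\Gamma(x)\rho_\Gamma(y)$. In particular $\Gamma$ has a finite energy, by~\eqref{eq:glue1} and~\eqref{eq:pair}. The Coulomb potential has a positive Fourier transform, so
\[
\iint\frac{\xi(x)\xi(y)X_{jk}(x,y)}{|x-y|}\,dx\,dy=\sum_{m,n}\iint\frac{(\xi w_{mn})(x)\overline{(\xi w_{mn})(y)}}{|x-y|}\,dx\,dy\geq0.
\]
With~\eqref{eq:pair}, this proves~\eqref{eq:glue2}.
\end{proof}

We now fix the geometry. Let $0<\eps\leq1$ and
\[
\boxed{\ell=1/\eps,\qquad\bDelta=\{x\in\R^3:\ 0<x_1<x_2<x_3<\ell\}.}
\]
The images of the tetrahedron $\bDelta$ under permutations of the coordinates and translations in $\ell\Z^3$ tile the space. Fix a real radial function $\zeta\in C^\infty_c(B_1)$ with $\int\zeta^2=1$. To a measurable set $S$ we attach the weight
\[
\xi_S:=\1_S\ast\zeta^2 .
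\]
It agrees with $\1_S$ outside of $\partial S+B_1$. Moreover $\sqrt{\xi_S(x)}=\|\zeta(x-\cdot)\|_{L^2(S)}$, so the triangle inequality shows that $\sqrt{\xi_S}$ is Lipschitz, with
\begin{equation}\label{eq:Lip}
|\nabla\sqrt{\xi_S}|\leq\|\nabla\zeta\|_{L^2}\,\1_{\partial S+B_1}\quad\text{a.e.}
\end{equation}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $\rho$ with $\sqrt\rho\in H^1(\R^3)$ there is a translate $(S_j)_{j\geq1}$ of the tiling such that
\[
E(\rho)\leq\sum_{j\geq1}E_{\xi_{S_j}}(\rho)+C\eps\int\rho .
\]
\end{proposition}

\begin{proof}
The set $\Sigma=\bigcup_j(\partial S_j+B_1)$ is periodic and fills a fraction at most $C/\ell$ of the space. By averaging over translations, we can place the tiling so that $\int_\Sigma\rho\leq C\eps\int\rho$.

Put $\xi_j=\xi_{S_j}$ for $1\leq j\leq M$, and let $\xi_0=1-\sum_{j=1}^M\xi_j$ be the weight attached to the complement of the first $M$ tiles. For $0\leq j\leq M$ take any state $\Gamma_j$ whose density is $\rho$ on $\{\xi_j>0\}$, and glue these states by Lemma~\ref{lem:glue}. The result has density $\rho$. Since $\nabla\sqrt{\xi_j}$ vanishes a.e.\ on $\{\xi_j=0\}$, we may replace $\rho_{\Gamma_j}$ by $\rho$ in the formula for $\tau_\Gamma$, and the middle terms then cancel because $\sum_j\nabla\xi_j=0$. Using~\eqref{eq:glue2} with $\xi\equiv1$ and minimizing over the $\Gamma_j$, we find
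\[
E(\rho)\leq\sum_{j=0}^ME_{\xi_j}(\rho)+\int\rho\sum_{j=0}^M|\nabla\sqrt{\xi_j}|^2 .
\]
A unit ball meets at most $C$ tiles, so the last sum is at most $C\1_\Sigma$ by~\eqref{eq:Lip}. Let $M\to\infty$. By~\eqref{eq:apriori} and dominated convergence, the series converges absolutely and $E_{\xi_0}(\rho)\to0$.
\end{proof}

\subsection{Lower bound in terms of local energies}\label{sec:lower}

Here we let the tetrahedron slide over all positions, following~\cite{CLY,GS}. We write $S=R\bDelta+z$ and $d\mu(S)=|\bDelta|^{-1}dR\,dz$, where $z\in\R^3$ and $dR$ is the normalized Haar measure of $SO(3)$. Then $\int\xi_S(x)\,d\mu(S)=1$ for all $x$.

\begin{proposition}[Lower bound]\label{prop:lower}
There is a number $0<\alpha\leq C\eps$ such that, for every state $\Gamma$,
\[
(1+\alpha)\,\cE_1(\Gamma)\geq\int\cE_{\xi_S}(\Gamma)\,d\mu(S)-C\eps\int\big(\rho_\Gamma+\rho_\Gamma^{4/3}\big).
\]
\end{proposition}

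\begin{proof}
Define radial functions $h$ and $\tilde h$ by
\[
h(x-y)=\int\1_S(x)\1_S(y)\,d\mu(S),\qquad\tilde h(x-y)=\int\xi_S(x)\xi_S(y)\,d\mu(S),
\]
and let $\alpha=h(0)-\tilde h(0)=|\bDelta|^{-1}\int\xi_\bDelta(1-\xi_\bDelta)$, which lies in $(0,C\eps]$. By Fubini's theorem, $\int\cE_{\xi_S}(\Gamma)\,d\mu(S)=\int\tau_\Gamma+W_\Gamma[\tilde h]$. Therefore
\[
(1+\alpha)\,\cE_1(\Gamma)-\int\cE_{\xi_S}(\Gamma)\,d\mu(S)=\alpha\int\tau_\Gamma+W_\Gamma[1-h]+W_\Gamma[h-\tilde h+\alpha].
\]
The first term on the right is non-negative.

For the second term we recall the argument of Graf and Schenker~\cite{GS}. Let $\beta_0,\dots,\beta_3$ be the barycentric coordinates of $\bDelta$. The set $\bDelta\cap(\bDelta+x)$ is given by the inequalities $\beta_i>(x\cdot\nabla\beta_i)_+$. It is thus empty or homothetic to $\bDelta$, and its volume is $|\bDelta|(1-\kappa(x))_+^3$ with $\kappa(x)=\sum_i(x\cdot\nabla\beta_i)_+$. Averaging over rotations gives
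\[
\frac{1-h(x)}{|x|}=\int_{\mathbb S^2}\kappa(e)\,Z\big(\kappa(e)x\big)\frac{de}{4\pi},\qquad Z(x):=\frac{1-(1-|x|)_+^3}{|x|},
\]
where $0<\kappa(e)\leq C\eps$. The function $Z$ is continuous, with $Z(0)=3$. Its Fourier transform at a momentum of length $k$ is
\[
\frac{4\pi}{k^2}-\frac{4\pi}k\int_0^1(1-r)^3\sin(kr)\,dr=24\pi\,\frac{k-\sin k}{k^5}\geq0 .
\]
Hence $(1-h(x))/|x|$ is of positive type and is at most $C\eps$ at the origin. By~\eqref{eq:Onsager}, $W_\Gamma[1-h]\geq-C\eps\int\rho_\Gamma$.

For the third term, note that $\widehat h\geq0$ and $\tilde h=h\ast\zeta^2\ast\zeta^2$. Since $\zeta^2$ is an even probability density, $h-\tilde h$ has a non-negative Fourier transform. It is therefore of positive type, and $|h-\tilde h|\leq\alpha$. Lemma~\ref{lem:LO}, applied with $\xi\equiv1$ and $G=(h-\tilde h+\alpha)/(2\alpha)$, gives $W_\Gamma[h-\tilde h+\alpha]\geq-C\alpha\int\rho_\Gamma^{4/3}$.
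\end{proof}

\subsection{Replacing the density by a constant}\label{sec:constant}

For a constant density $a\geq0$ we define
\[
\boxed{e_\eps(a):=\frac{E_{\xi_\bDelta}(a)}{|\bDelta|}.}
\]
By~\eqref{eq:apriori},
\begin{equation}\label{eq:e-bound}
|e_\eps(a)|\leq C\big(a^{4/3}+a^{5/3}\big).
\end{equation}
Euclidean invariance gives $E_{\xi_S}(a)=|\bDelta|e_\eps(a)$ for every $S$ congruent to $\bDelta$. In order to compare different densities we use Lemma~\ref{lem:glue} a second time.

\begin{lemma}[Change of density]\label{lem:change}
Let $\xi$ be a weight and let $\rho_1,\sigma$ be admissible for $\xi$. If $0<t\leq1$ and $\rho_2=(1-t)\rho_1+t\sigma$ on $\{\xi>0\}$, then
\[
E_\xi(\rho_2)\leq E_\xi(\rho_1)+Ct\int\xi\big(\rho_1^{4/3}+\sigma^{5/3}+|\nabla\sqrt\sigma|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_1$ be any state of density $\rho_1$ on $\{\xi>0\}$, and let $\Gamma_2$ be a state from Lemma~\ref{lem:trial} of density $\sigma$ on this set. Gluing them with the constant weights $1-t$ and $t$, we obtain
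\[
E_\xi(\rho_2)\leq(1-t)\int\xi\tau_{\Gamma_1}+(1-t)^2W_{\Gamma_1}[\xi\otimes\xi]+t\int\xi\tau_{\Gamma_2}+t^2W_{\Gamma_2}[\xi\otimes\xi].
\]
By Lemma~\ref{lem:LO}, the first two terms add up to at most $\cE_\xi(\Gamma_1)+Ct\int\xi\rho_1^{4/3}$. The third is bounded by Lemma~\ref{lem:trial}, and the fourth is non-positive.
\end{proof}

\begin{remark}[Subadditivity]
For $\xi\equiv1$ and $\sigma=\rho_1+\rho'/t$, the lemma gives
\begin{multline*}
E(\rho_1+\rho')\leq E(\rho_1)+Ct\int\big(\rho_1^{4/3}+\rho_1^{5/3}\big)\\
+Ct^{-2/3}\int(\rho')^{5/3}+C\int\big|\nabla\sqrt{\rho'+t\rho_1}\big|^2 .
\end{multline*}
This is~\cite[Lem.~3]{LLS} without its Hartree term, as was conjectured there.
\end{remark}

Let now $\rho$ be continuous, with $\sqrt\rho\in H^1(\R^3)$. Its relative oscillation on the scale of a tile is
\[
\omega_\eps(x):=\min\bigg\{1,\ \sup_{|y-x|\leq4\ell}\Big|\frac{\rho(y)}{\rho(x)}-1\Big|\bigg\},
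\]
with $\omega_\eps(x)=1$ if $\rho(x)=0$. Local oscillations are also used for classical systems in~\cite{JLM}. All our errors will be controlled by the integrable function
\[
r_\eps:=\eps\big(\rho+\rho^{5/3}\big)+\frac1\eps|\nabla\sqrt\rho|^2+\omega_\eps\big(\rho^{4/3}+\rho^{5/3}\big).
\]

\begin{proposition}[LDA in one tetrahedron]\label{prop:local}
The function $e_\eps$ is continuous and, for every $S$ congruent to $\bDelta$,
\begin{equation}\label{eq:local}
\left|E_{\xi_S}(\rho)-\int\xi_S\,e_\eps(\rho)\right|\leq C\int\xi_S\,r_\eps .
\end{equation}
\end{proposition}

\begin{proof}
Write $\xi=\xi_S$. The open set $U=\{\xi>0\}$ has diameter at most $\sqrt3\,\ell+2\leq4\ell$, and $\int\xi=|\bDelta|$.

Let $a>0$ and $0<\lambda\leq1/8$. Let $\rho_1,\rho_2$ be continuous, with square roots in $H^1_{\rm loc}$, and assume that $|\rho_i-a|\leq\lambda a$ on $U$. We claim that
\begin{multline}\label{eq:compare}
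|E_\xi(\rho_2)-E_\xi(\rho_1)|\leq C\lambda|\bDelta|\big(a^{4/3}+a^{5/3}\big)\\
+\frac C\lambda\int\xi\big(|\nabla\sqrt{\rho_1}|^2+|\nabla\sqrt{\rho_2}|^2\big).
\end{multline}
Indeed, put $t=4\lambda$ and $\sigma=\max\{a/4,\,\rho_1+(\rho_2-\rho_1)/t\}$, so that $\sqrt\sigma\in H^1_{\rm loc}$. On $U$ the second entry of the maximum lies within $5a/8$ of $a$. Hence, on $U$,
\[
\rho_2=(1-t)\rho_1+t\sigma,\qquad\sigma\leq2a,\qquad|\nabla\sqrt\sigma|^2\leq\frac C{t^2}\big(|\nabla\sqrt{\rho_1}|^2+|\nabla\sqrt{\rho_2}|^2\big).
\]
Lemma~\ref{lem:change} gives one half of~\eqref{eq:compare}, and the other half follows by exchanging $\rho_1$ and $\rho_2$. Applied to constants, \eqref{eq:compare} shows that $e_\eps$ is continuous on $(0,\infty)$. Continuity at $0$ follows from~\eqref{eq:e-bound}.

To prove~\eqref{eq:local}, take $\lambda=\eps+\inf_U\omega_\eps$. Then
\begin{equation}\label{eq:lambda}
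\lambda\big(\rho^{4/3}+\rho^{5/3}\big)+\eps^{-1}|\nabla\sqrt\rho|^2\leq2r_\eps\qquad\text{on }U.
\end{equation}
If $\lambda>1/8$, the result follows from~\eqref{eq:apriori}, \eqref{eq:e-bound} and~\eqref{eq:lambda}. Otherwise choose $x_0\in U$ with $\omega_\eps(x_0)\leq\lambda$, and let $a=\rho(x_0)>0$. Then $|\rho-a|\leq\lambda a$ on $U$. For each $x\in U$ we can thus apply~\eqref{eq:compare} to the function $\rho$ and the constant $\rho(x)$. Since $a\leq2\rho(x)$ and $\lambda\geq\eps$, we get
\[
\big|E_\xi(\rho)-|\bDelta|e_\eps(\rho(x))\big|\leq C\lambda|\bDelta|\big(\rho(x)^{4/3}+\rho(x)^{5/3}\big)+\frac C\eps\int\xi|\nabla\sqrt\rho|^2 .
\]
We integrate against the probability measure $|\bDelta|^{-1}\xi(x)\,dx$ and use~\eqref{eq:lambda}.
\end{proof}

\begin{corollary}[LDA at scale $1/\eps$]\label{cor:global}
For $0<\eps\leq1$ and every continuous $\rho$ with $\sqrt\rho\in H^1(\R^3)$,
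\begin{equation}\label{eq:global}
\boxed{\left|E(\rho)-\int e_\eps(\rho)\right|\leq C\int r_\eps.}
\end{equation}
\end{corollary}

\begin{proof}
For the upper bound, insert~\eqref{eq:local} in Proposition~\ref{prop:upper} and use $\sum_j\xi_{S_j}=1$. For the lower bound, let $\Gamma$ have density $\rho$. Then~\eqref{eq:local} gives $\cE_{\xi_S}(\Gamma)\geq\int\xi_S\,(e_\eps(\rho)-Cr_\eps)$. We insert this in Proposition~\ref{prop:lower}, use $\int\xi_S\,d\mu(S)=1$ and minimize over $\Gamma$. The result is
\[
(1+\alpha)E(\rho)\geq\int e_\eps(\rho)-C\int r_\eps,
\]
and $\alpha E(\rho)\leq C\int r_\eps$ by~\eqref{eq:apriori}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:UEG}}

Fix $\eps\in(0,1]$. Let $\rho_N=\rho_0\1_{\Omega_N}\ast\chi_{\delta_N}$, and suppose that $\chi$ is supported in $B_L$. Then $0\leq\rho_N\leq\rho_0$. The argument for~\eqref{eq:Lip} shows that $\sqrt{\rho_N}$ is Lipschitz, with constant $O(\delta_N^{-1})$, and that its gradient vanishes a.e.\ outside of $\partial\Omega_N+B_{L\delta_N}$. Hence
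\[
\int|\nabla\sqrt{\rho_N}|^2=O\big(\delta_N^{-1}|\Omega_N|^{2/3}\big)=o(|\Omega_N|).
\]
The layer $\partial\Omega_N+B_{L\delta_N+5\ell}$ has volume $o(|\Omega_N|)$. Outside of it we have $\rho_N=\rho_0\1_{\Omega_N}$ and $\omega_\eps\rho_N=0$. Thus~\eqref{eq:global} and~\eqref{eq:e-bound} give
\[
\limsup_{N\to\infty}\left|\frac{E(\rho_N)}{|\Omega_N|}-e_\eps(\rho_0)\right|\leq C\eps\big(\rho_0+\rho_0^{5/3}\big).
\]
Since $\eps$ is arbitrary, $E(\rho_N)/|\Omega_N|$ is a Cauchy sequence. Its limit satisfies
\begin{equation}\label{eq:rate}
|\eU(\rho_0)-e_\eps(\rho_0)|\leq C\eps\big(\rho_0+\rho_0^{5/3}\big).
\end{equation}
The limit therefore equals $\lim_{\eps\to0}e_\eps(\rho_0)$, which does not involve $\Omega_N$, $\delta_N$ or $\chi$.\qed

\subsection{Proof of Theorem~\ref{thm:LDA}}\label{sec:conclusion}

Constants may now also depend on $p$, $\theta$ and $b$. Since $p>3$, Morrey's inequality says that $u=\rho^\theta$ has a continuous representative, and that
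\[
\sup_{|y-x|\leq4\ell}|u(y)-u(x)|^p\leq C\ell^{p-3}\int_{|y-x|\leq4\ell}|\nabla u(y)|^p\,dy .
\]
We have $\min\{1,|s-1|\}\leq C|s^\theta-1|$ for all $s\geq0$, so the left side is at least $C^{-1}\omega_\eps(x)^p\rho(x)^{p\theta}$. Integration over $x$ gives
\begin{equation}\label{eq:Morrey}
\int\omega_\eps^p\,\rho^{p\theta}\leq\frac C{\eps^p}\int|\nabla\rho^\theta|^p .
\end{equation}

Let $n=b-p\geq\max\{p-1,3p\theta-4\}$. For $0<\eps\leq1$ we claim that
\begin{equation}\label{eq:pointwise}
\omega_\eps\big(\rho^{4/3}+\rho^{5/3}\big)\leq2\eps\big(\rho+\rho^{5/3}\big)+2\eps^{-n}\omega_\eps^p\,\rho^{p\theta}.
\end{equation}
Where $\rho\leq1$, the left side is at most $2\omega_\eps\rho^{4/3}$. This is bounded by $2\eps\rho$ unless $\omega_\eps\rho^{1/3}>\eps$, and in that case
\[
\eps^n\leq\omega_\eps^n\rho^{n/3}\leq\omega_\eps^{p-1}\rho^{p\theta-4/3},
\]
so that it is bounded by the last term. Where $\rho>1$, the left side is at most $2\omega_\eps\rho^{5/3}$. This is bounded by $2\eps\rho^{5/3}$ unless $\omega_\eps>\eps$, and in that case $\eps^n\leq\omega_\eps^{p-1}\rho^{p\theta-5/3}$ because $p\theta\geq5/3$. This proves~\eqref{eq:pointwise}.

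Combining~\eqref{eq:global}, \eqref{eq:rate}, \eqref{eq:Morrey} and~\eqref{eq:pointwise}, we obtain for $0<\eps\leq1$
\[
\left|E(\rho)-\int\eU(\rho)\right|\leq C_0\,\eps\int\big(\rho+\rho^{5/3}\big)+\frac C\eps\int|\nabla\sqrt\rho|^2+\frac C{\eps^b}\int|\nabla\rho^\theta|^p .
\]
By~\eqref{eq:apriori}, \eqref{eq:e-bound} and~\eqref{eq:rate}, we may take the constant $C_0$ so large that the left side is also at most
\[
C_0\int\big(\rho+\rho^{5/3}+|\nabla\sqrt\rho|^2\big).
\]
The first bound, with $\eps/C_0$ in place of $\eps$, gives~\eqref{eq:LDA} for $\eps\leq C_0$. The second gives it for $\eps>C_0$.\qed

\end{document}
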